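\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\quad}
\renewcommand\section{\@startsection{section}{1}{\z@}%
  {-3.5ex \@plus -1ex \@minus -.2ex}{2.3ex \@plus.2ex}%
  {\normalfont\large\bfseries}}
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {3.25ex plus 1ex minus .2ex}{-.5em}{\normalfont\normalsize\bfseries}}
\makeatother

\swapnumbers
\theoremstyle{plain}
\newtheorem{maintheorem}[subsection]{Main Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ce}{{\mathcal E}}
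\newcommand{\cx}{{\mathcal X}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\kk}{\Bbbk}
\newcommand{\uni}{{\mathbf i}}
\newcommand{\Dr}{{\mathsf D}}
\newcommand{\ju}{{\overline{\jmath}}}
\newcommand{\tens}{\otimes}
\newcommand{\tdt}{\otimes\dots\otimes}
\newcommand{\ainf}{$A_\infty$\nobreakdash-\hspace{0pt}}
\newcommand{\modB}{{\operatorname{mod}\cb}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{A short construction of quotients\\ of unital $A_\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cb$ be a full subcategory of a unital \ainf category $\cc$ over a
commutative ring. Lyubashenko and Manzyuk proved that there is a unital
\ainf functor $e:\cc\to\cd$ which induces, for every unital $\ca$, an
\ainf equivalence
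$A_\infty^u(\cd,\ca)\to A_\infty^u(\cc,\ca)_{\modB}$ with the category of
unital \ainf functors contractible on $\cb$. We give a short proof of this
theorem. Divide the bar construction of $\cc$ by the non-empty words which
begin or end in $\cb$. The result is again a bar construction, and it defines
the required $\cd$. The proof uses neither free \ainf categories nor the
Yoneda embedding.
\end{abstract}

How can one make an object $U$ of an \ainf category vanish?

One way is to add morphisms until $U$ becomes contractible. For a differential
graded category, Drinfeld adjoins a morphism whose boundary is
$1_U$~\cite{Dri}. Lyubashenko and Ovsienko extend his formulas to \ainf
categories~\cite{LO}. Lyubashenko and Manzyuk freely adjoin homotopies which
contract all complexes of morphisms to and from $U$~\cite{LM}.

Another way is to set these complexes equal to zero. If this is done in the
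category itself, the result is in general too small. We show that if it is
done in the bar construction, the result is the universal quotient.

\section{Introduction}

Quotients of differential graded categories were constructed by
Keller~\cite{Kel} and Drinfeld~\cite{Dri}. Their universal properties are
studied in \cite{Dri} and by Tabuada~\cite{Tab}. For unital \ainf categories,
Lyubashenko and Manzyuk proved a universal property at the level of whole
\ainf categories of functors. It holds over any commutative ring, with no
flatness or projectivity assumption. Oh and Tanaka showed later that the
models of \cite{LO} and \cite{LM} are also quotients in the
$\infty$-categorical sense, provided that the complexes of morphisms are
homotopically projective~\cite{OT}. Our purpose is to prove the theorem of
Lyubashenko and Manzyuk directly, in its full generality.

\subsection{Main result}
An \ainf functor $g$ is \emph{contractible} if all the chain maps $g_1$ are
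null-homotopic. Throughout, $\cc$ is a unital \ainf category and
$\cb\subset\cc$ is a full subcategory. For a unital \ainf category $\ca$ we
write $A_\infty^u(\cc,\ca)$ for the \ainf category of unital \ainf functors,
and $A_\infty^u(\cc,\ca)_{\modB}$ for its full subcategory on the functors
$F$ with $F|_\cb$ contractible.

\begin{maintheorem}[{\cite[Main Theorem~1.3]{LM}}]\label{thm-main}
There are a unital \ainf category $\cd$ and a unital \ainf functor
$e:\cc\to\cd$ with the following properties.
\begin{enumerate}
\item[1)] The restriction $e|_\cb$ is contractible.
\item[2)] For every unital \ainf category $\ca$ the strict \ainf functor
\[ (e\boxtimes1)M:A_\infty^u(\cd,\ca)\to A_\infty^u(\cc,\ca)_{\modB},
\qquad f\mapsto ef,\quad r\mapsto er, \]
is an \ainf equivalence.
\end{enumerate}
\end{maintheorem}

\begin{proof}
We construct $\cd$ and $e$ in Proposition~\ref{pro-construction}. They are
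unital by Proposition~\ref{pro-unital}. The functor $e$ is the identity on
objects, and $\cd(X,Y)=0$ for $X,Y\in\Ob\cb$. This gives 1), and shows that
$(e\boxtimes1)M$ takes values in $A_\infty^u(\cc,\ca)_{\modB}$. The latter is
unital, being a full subcategory of the unital \ainf category
$A_\infty(\cc,\ca)$. The first component of $(e\boxtimes1)M$ is homotopy
invertible by Proposition~\ref{pro-morphisms}. Every object of the target is
isomorphic to an object of the image by Proposition~\ref{pro-objects}. Now 2)
follows from Theorem~\ref{thm-criterion}.
\end{proof}

\begin{corollary}\label{cor-unique}
If $(\cd,e)$ and $(\cd',e')$ both satisfy 1) and 2), then there is an \ainf
equivalence $\phi:\cd\to\cd'$ with $e\phi\cong e'$. In particular, our
quotient is equivalent to the quotient $\mathsf q(\cc|\cb)$ of \cite{LM}.
\end{corollary}

\begin{proof}
By 2) there are unital $\phi$, $\phi'$ with $e\phi\cong e'$ and
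$e'\phi'\cong e$. Then $e\phi\phi'\cong e$, so $\phi\phi'\cong\id$, again by
2). Symmetrically, $\phi'\phi\cong\id$.
\end{proof}

\subsection{Comparison with earlier constructions}
The proof in \cite{LM} first replaces $\cc$ with a differential graded
category by means of the Yoneda Lemma. The quotient is then built as an
infinite union of relatively free \ainf categories. Its universal property is
the limit of a tower of equivalences, and its unit homotopies come from a
computation in a multicategory of trees. None of these steps occurs below.

For $X,Y\notin\Ob\cb$ our complexes $\cd(X,Y)$, and the operations on them,
are those of Lyubashenko and Ovsienko~\cite{LO}. They go back to
Drinfeld~\cite[Section~3.1]{Dri}. The difference is that we make the objects
of $\cb$ strictly zero, and allow $e$ to be neither strict nor injective. In
exchange $e$ becomes a surjection of bar constructions with an explicit
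kernel. Functors and transformations from $\cd$ are then \emph{exactly} those
from $\cc$ whose components vanish on this kernel (Lemma~\ref{lem-factor}).
This observation, and the deduction of the theorem from it, are the
contribution of the present article. A related idea appears on the other side
of Koszul duality, where quotients are computed by deleting vertices from a
differential graded quiver algebra; see Kalck and Yang~\cite{KY}.
Lemmas~\ref{lem-contractible} and~\ref{lem-triangular} are standard; compare
\cite[Section~6]{LO} and \cite[Section~4]{LM}. We include their proofs.

Apart from the basic formalism, the only result we quote is Lyubashenko's
general criterion for an \ainf functor to be an equivalence
(Theorem~\ref{thm-criterion}). The proof in \cite{LM} relies on it as well.
The main theorem is proved in Sections
\ref{sec-construction}--\ref{sec-functors}. Section~\ref{sec-comparison},
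which is not needed for it, identifies $\cd$ with the quotient of \cite{LO}.

\subsection{Conventions and preliminaries}
We use the notation of \cite{Lyu}. The ground ring $\kk$ is commutative and
all quivers are small. Maps act on the right, so that $fg$ means $f$ followed
by $g$, and the Koszul sign rule applies. We write $\sim$ for chain homotopy
and $\equiv$ for equality modulo boundaries. The complex of $\kk$-linear maps
between two complexes is denoted $\uHom$.

For a graded quiver $\ca$ put $s\ca=\ca[1]$. The quiver
$Ts\ca=\bigoplus_{n\ge0}T^ns\ca$ of composable tensors is an augmented
cocategory under the cut comultiplication $\Delta$. An \ainf structure on
$\ca$ is a coderivation $b$ of degree $1$ on $Ts\ca$ which vanishes on
$T^0s\ca$ and satisfies $b^2=0$. We call $(Ts\ca,b)$ the \emph{bar
construction}. An \ainf functor $f$ is a homomorphism of augmented
cocategories which commutes with $b$. In terms of the components $b_m$, $f_i$
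($m,i\ge1$) we have on $T^{\ge1}$
\[ b=\sum1^{\tens q}\tens b_m\tens1^{\tens t},\qquad
f=\sum f_{i_1}\tdt f_{i_l}. \]
The functor $f$ is \emph{strict} if $f_i=0$ for $i>1$.

An \ainf category $\ca$ is \emph{unital} if there are cycles
$\uni_X\in s\ca(X,X)$ of degree $-1$ such that
\[ (1\tens\uni_Y)b_2\sim1,\qquad -(\uni_X\tens1)b_2\sim1 \]
on each complex $s\ca(X,Y)$. In particular,
$(\uni_X\tens\uni_X)b_2\equiv\uni_X$. An \ainf functor $f$ is \emph{unital}
if $\uni_Xf_1\equiv\uni_{Xf}$ for all $X$.

For \ainf functors $f,g:\cx\to\ca$ the complex $sA_\infty(\cx,\ca)(f,g)$
consists of the $(f,g)$-coderivations $r:Ts\cx\to Ts\ca$. Its differential is
$rB_1=rb-(-)^rbr$. The map $r\mapsto r\pr_1=(r_n)_{n\ge0}$ identifies it, as
a graded module, with
\[ \prod_{n\ge0}\ \prod_{X,Y\in\Ob\cx}
\uHom\bigl(T^ns\cx(X,Y),s\ca(Xf,Yg)\bigr), \]
and
\begin{equation}\label{eq-B1}
(rB_1)_n=r_nb_1-(-)^r\sum_{q+1+t=n}(1^{\tens q}\tens b_1\tens1^{\tens t})r_n
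+(\text{terms linear in }r_0,\dots,r_{n-1}).
\end{equation}
If $\ca$ is unital, so is $A_\infty(\cx,\ca)$ \cite[Proposition~7.7]{Lyu}.
Unital \ainf categories form a 2-category with the categories of morphisms
$H^0A_\infty^u(\cx,\ca)$ \cite[Section~8]{Lyu}. The isomorphisms $f\cong g$
and the \ainf equivalences are those of this 2-category. In particular,
$\cong$ is preserved by composition with unital functors on either side.

\begin{theorem}[Lyubashenko {\cite[Theorem~8.8]{Lyu}}]\label{thm-criterion}
Let $\phi:\cx\to\cy$ be an \ainf functor with $\cy$ unital, such that all the
chain maps $\phi_1$ are homotopy invertible. Let $h:\Ob\cy\to\Ob\cx$ be a map
such that every object $V$ of $\cy$ is isomorphic to $Vh\phi$ in $H^0\cy$.
Then $\cx$ and $\phi$ are unital, and there is a unital \ainf functor
$\psi:\cy\to\cx$ with $\Ob\psi=h$, $\psi\phi\cong\id_\cy$ and
$\phi\psi\cong\id_\cx$.
\end{theorem}

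\begin{lemma}\label{lem-contractible}
Let $F$ be an object of $A_\infty^u(\cc,\ca)_{\modB}$. Then the complexes
$s\ca(UF,V)$ and $s\ca(V,UF)$ are contractible for all $U\in\Ob\cb$ and
$V\in\Ob\ca$.
\end{lemma}

\begin{proof}
We have $\uni_{UF}\equiv\uni_UF_1\equiv0$. So multiplication by $\uni_{UF}$,
on either side, is null-homotopic. Up to sign it is also homotopic to the
identity.
\end{proof}

\begin{lemma}\label{lem-triangular}
Let $V$ be either the graded module $\bigoplus_{n\ge1}V_n$, filtered by the
submodules $\bigoplus_{m\le n}V_m$, or the graded module $\prod_{n\ge1}V_n$,
filtered by the submodules $\prod_{m\ge n}V_m$. Let a differential $d$ on $V$
and a chain map $a:V\to V$ preserve the filtration. If $a$ induces a map
homotopic to the identity on each subquotient complex $V_n$, then $a$ is
homotopy invertible. In particular (take $a=0$), if all $V_n$ are
contractible, then so is $V$.
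\end{lemma}

\begin{proof}
Choose homotopies on the $V_n$ and let $H:V\to V$ be their sum, respectively
product. Then $a-Hd-dH=1-L$, where the chain map $L$ preserves the filtration
and induces $0$ on every $V_n$. The series $\sum_{i\ge0}L^i$ is finite on each
element in the first case, and finite in each coordinate in the second. It is
inverse to $1-L$.
\end{proof}

\section{A quotient of the bar construction}\label{sec-construction}

\subsection{Words and blocks}
A \emph{word} of length $n\ge1$ is a tensor $x_1\tdt x_n$ with
$x_i\in s\cc(X_{i-1},X_i)$. The objects $X_0$, $X_n$ are its \emph{ends}, and
$X_1,\dots,X_{n-1}$ are its \emph{inner vertices}. We say that a pair of
objects $(X,Y)$ \emph{touches} $\cb$ if $X\in\Ob\cb$ or $Y\in\Ob\cb$. Let
$N\subset Ts\cc$ be the span of the words with an end in $\cb$:
\[ N(X,Y)=\begin{cases}
T^{\ge1}s\cc(X,Y)&\text{if $(X,Y)$ touches $\cb$,}\\
0&\text{otherwise.}\end{cases} \]
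A \emph{block} is a word whose ends lie outside $\cb$ and whose inner
vertices all lie in $\cb$. Let $\cd$ be the graded quiver with
$\Ob\cd=\Ob\cc$ such that $s\cd$ is the span of the blocks. Thus $\cd(X,Y)=0$
if $(X,Y)$ touches $\cb$, and otherwise
\begin{equation}\label{eq-D}
s\cd(X,Y)=\bigoplus_{n\ge1}\ \bigoplus_{U_1,\dots,U_{n-1}\in\Ob\cb}
s\cc(X,U_1)\tens s\cc(U_1,U_2)\tdt s\cc(U_{n-1},Y),
\end{equation}
the summand for $n=1$ being $s\cc(X,Y)$.

\begin{proposition}\label{pro-construction}
The quotient $Ts\cc/N$ is an augmented differential graded cocategory, and
concatenation of blocks is an isomorphism of augmented cocategories
$Ts\cd\to Ts\cc/N$. Hence $\cd$ is an \ainf category, and the projection
\[ e:Ts\cc\to Ts\cc/N=Ts\cd \]
is an \ainf functor $\cc\to\cd$, which is the identity on objects.
\end{proposition}

\begin{proof}
The differential $b$ does not change the ends of a word, so $Nb\subset N$. If
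a word with an end in $\cb$ is cut in two, then one of the pieces is
non-empty and has an end in $\cb$. So
$N\Delta\subset N\tens Ts\cc+Ts\cc\tens N$. The counit vanishes on $N$. This
proves the first claim.

A word with both ends outside $\cb$ is a concatenation of blocks in exactly
one way: cut it at every inner vertex outside $\cb$. Since tensor products
commute with direct sums, $Ts\cd\to Ts\cc/N$ is an isomorphism of graded
quivers. It is the identity on $T^0$. A cut at an inner vertex in $\cb$ gives
an element of $N\tens N$. So the comultiplication of $Ts\cc/N$ never cuts
inside a block, and it coincides with that of $Ts\cd$.
\end{proof}

\subsection{The operations}
The component $e_n$ is the identity on blocks of length $n$ and vanishes on
the other words. Let $\bar b$ be the differential of $Ts\cd$. To compute
$\bar b_k$ on composable blocks $w_1,\dots,w_k$, we apply $b$ to their
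concatenation $w_1\cdots w_k$ and keep the summands which are blocks. These
are the summands in which $b_m$ absorbs all the $k-1$ junctions. Writing
$|w|$ for the length, we get
\begin{equation}\label{eq-bbar}
(w_1\tdt w_k)\bar b_k=(w_1\cdots w_k)
\sum_{m;\ q<|w_1|;\ t<|w_k|}1^{\tens q}\tens b_m\tens1^{\tens t}.
\end{equation}
In particular, $\bar b_1=b$, and $\bar b_2=b_2$ on pairs of blocks of length
one.

\begin{lemma}\label{lem-factor}
Let $\ca$ be an \ainf category.
\begin{enumerate}
\item[(a)] An \ainf functor $F:\cc\to\ca$ whose components vanish on $N$
equals $ef$ for a unique \ainf functor $f:\cd\to\ca$.
\item[(b)] For \ainf functors $f,g:\cd\to\ca$ the chain map $r\mapsto er$
identifies $sA_\infty(\cd,\ca)(f,g)$ with the subcomplex of those elements of
$sA_\infty(\cc,\ca)(ef,eg)$ whose components vanish on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply $F=\sum F_{i_1}\tdt F_{i_l}$ to a word from $N$. In each summand the
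first or the last factor is applied to a word from $N$. So $NF=0$, and $F$
descends to $Ts\cc/N$.

(b) A coderivation $r$ is determined by $r\pr_1$, which is arbitrary. We have
$(er)\pr_1=e(r\pr_1)$, and $e$ is surjective with kernel $N$.
\end{proof}

\section{Units of the quotient}

\begin{proposition}\label{pro-unital}
The cycles $\uni_Xe_1$ are units of $\cd$. Thus $\cd$ and $e$ are unital.
\end{proposition}

\begin{proof}
There is nothing to check on the zero complexes, so let $X,Y\notin\Ob\cb$.
Then $\uni_Xe_1$ and $\uni_Ye_1$ are the blocks $\uni_X$ and $\uni_Y$ of
length one. Filter $s\cd(X,Y)$ by length. The differential $\bar b_1=b$
preserves the filtration. On the span $V_n$ of the blocks of length $n$ it
induces the tensor product differential
$\sum1^{\tens q}\tens b_1\tens1^{\tens t}$.

By \eqref{eq-bbar} the chain map $a=(1\tens\uni_Y)\bar b_2$ acts on blocks of
length $n$ as
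\[ a=\sum_{q=0}^{n-1}
1^{\tens q}\tens\bigl[(1^{\tens n-q}\tens\uni_Y)b_{n-q+1}\bigr]. \]
The $q$-th summand produces blocks of length $q+1$. So $a$ preserves the
filtration and induces $1^{\tens n-1}\tens[(1\tens\uni_Y)b_2]$ on $V_n$. This
map is homotopic to the identity by means of $1^{\tens n-1}\tens h$, where
$h$ is a homotopy between $(1\tens\uni_Y)b_2$ and $1$ in $\cc$. By
Lemma~\ref{lem-triangular}, $a$ is homotopy invertible.

On the other hand, $\bar b_2$ is associative up to the homotopy $\bar b_3$,
and $(\uni_Y\tens\uni_Y)\bar b_2=(\uni_Y\tens\uni_Y)b_2\equiv\uni_Y$.
Therefore
\[ a^2\sim\bigl(1\tens(\uni_Y\tens\uni_Y)\bar b_2\bigr)\bar b_2\sim a. \]
Cancelling $a$, we get $a\sim1$.

The same argument applies to $a'=-(\uni_X\tens1)\bar b_2$. It preserves the
filtration and induces $[-(\uni_X\tens1)b_2]\tens1^{\tens n-1}\sim1$ on
$V_n$, and $a'^2\sim a'$. Hence $a'\sim1$.
\end{proof}

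\section{Transformations and functors from the quotient}\label{sec-functors}

In this section $\ca$ is a unital \ainf category.

\begin{proposition}\label{pro-morphisms}
For unital \ainf functors $f,g:\cd\to\ca$ the chain map
\[ sA_\infty(\cd,\ca)(f,g)\to sA_\infty(\cc,\ca)(ef,eg),\qquad r\mapsto er, \]
is homotopy invertible.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-factor}(b) this map is injective, and its cokernel is
$Q=\prod_{n\ge1}Q_n$, where
\[ Q_n=\prod_{(X,Y)\text{ touches }\cb}
\uHom\bigl(T^ns\cc(X,Y),s\ca(Xf,Yg)\bigr). \]
By \eqref{eq-B1} the differential $d$ of $Q$ preserves the submodules
$\prod_{m\ge n}Q_m$, and on $Q_n$ it induces the usual differential of
$\uHom$. Each complex $s\ca(Xf,Yg)$ occurring here is contractible, by
Lemma~\ref{lem-contractible} applied to $ef$ or to $eg$. So each $Q_n$ is
contractible, and by Lemma~\ref{lem-triangular} so is $Q$. Write $1_Q=Hd+dH$.

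Extension by zero is a section $\sigma$ of degree $0$ of the projection onto
$Q$. Then $H\sigma B_1+dH\sigma$ is a section which is a chain map. Hence
$sA_\infty(\cc,\ca)(ef,eg)$ is the direct sum of the subcomplex
$sA_\infty(\cd,\ca)(f,g)$ and a contractible complex.
\end{proof}

\begin{proposition}\label{pro-objects}
Every object $F$ of $A_\infty^u(\cc,\ca)_{\modB}$ is isomorphic to $ef$ for
some unital \ainf functor $f:\cd\to\ca$.
\end{proposition}

\begin{proof}
Let $\ce$ be the unital \ainf category with $\Ob\ce=\Ob\cc$,
$\ce(X,Y)=\ca(XF,YF)$ and the operations of $\ca$. Then $F=F'j$, where
$F':\cc\to\ce$ is the identity on objects and has the same components as $F$,
and $j:\ce\to\ca$ is strict with $j_1=1$. Both functors are unital.

Define a subquiver $\ce^\circ\subset\ce$ with the same objects by
\[ \ce^\circ(X,Y)=\begin{cases}
0&\text{if $(X,Y)$ touches $\cb$,}\\
\ce(X,Y)&\text{otherwise.}\end{cases} \]
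It is closed under all the operations, since a composable tensor of its
morphisms is zero as soon as one of its vertices lies in $\cb$. Consider the
strict inclusion $\iota:\ce^\circ\to\ce$. Each map $\iota_1$ is either an
identity or, by Lemma~\ref{lem-contractible}, the inclusion of $0$ into a
contractible complex. By Theorem~\ref{thm-criterion} with $h=\id$, the
category $\ce^\circ$ and the functor $\iota$ are unital, and there is a
unital $p:\ce\to\ce^\circ$ with $\Ob p=\id$ and $p\iota\cong\id_\ce$. Hence
$F=F'j$ is isomorphic to the unital \ainf functor
\[ G=\bigl(\cc\xrightarrow{F'}\ce\xrightarrow{p}\ce^\circ
\xrightarrow{\iota}\ce\xrightarrow{j}\ca\bigr). \]
Since $F'p$ is the identity on objects and $\iota j$ is strict, the component
$G_n$ on $T^ns\cc(X,Y)$ factors through $s\ce^\circ(X,Y)$. So the components
of $G$ vanish on $N$, and $G=ef$ by Lemma~\ref{lem-factor}(a). Finally,
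$(\uni_Xe_1)f_1=\uni_XG_1\equiv\uni_{Xf}$, so $f$ is unital.
\end{proof}

This completes the proof of Main Theorem~\ref{thm-main}.

\section{Equivalence with the quotient of Lyubashenko and Ovsienko}
\label{sec-comparison}

The \ainf category $\Dr(\cc|\cb)$ of
\cite[Definition~2.1, Proposition~2.2]{LO} has the same objects as $\cc$. Its
morphisms are given by the right hand side of \eqref{eq-D} for \emph{all}
$X$, $Y$, and its operations by \eqref{eq-bbar}. The inclusion of the words
of length one is a strict \ainf functor $\ju:\cc\to\Dr(\cc|\cb)$. For a
differential graded $\cc$ this is Drinfeld's quotient. Together with
Corollary~\ref{cor-unique}, the following statement recovers the comparison
made in \cite[Section~7]{LM}.

\begin{proposition}
The \ainf category $\Dr(\cc|\cb)$ and the functor $\ju$ are unital, and there
is an \ainf equivalence $\phi:\cd\to\Dr(\cc|\cb)$ with $e\phi\cong\ju$.
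\end{proposition}

\begin{proof}
Adjoin to $\cc$ a copy $U'$ of every object $U$ of $\cb$. We get a unital
\ainf category $\hat\cc$ with $\hat\cc(X,Y)=\cc(X\pi,Y\pi)$, where $\pi$
erases primes. Let $\hat e:\hat\cc\to\hat\cd$ be our quotient of $\hat\cc$ by
the full subcategory of primed objects. The strict functor
$\pi:\hat\cc\to\cc$ is an equivalence by Theorem~\ref{thm-criterion}. It has
two strict sections: the inclusion $\kappa$, and the functor $\lambda$ which
puts primes on the objects of $\cb$. Hence $\kappa\cong\lambda$.

By \eqref{eq-D} and \eqref{eq-bbar}, the full subcategories of $\hat\cd$ on
the images of $\lambda$ and of $\kappa$ are $\cd$ and $\Dr(\cc|\cb)$,
respectively. Denote their embeddings by $\alpha$ and $\beta$. The formula
for the components of $\hat e$ gives $\lambda\hat e=e\alpha$ and
$\kappa\hat e=\ju\beta$. In particular, $\Dr(\cc|\cb)$ and $\ju$ are unital.
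The objects $U$ and $U'$ are isomorphic in $H^0\hat\cc$, hence in
$H^0\hat\cd$. So $\alpha$ and $\beta$ are equivalences by
Theorem~\ref{thm-criterion}. Let $\gamma$ be quasi-inverse to $\beta$, and
put $\phi=\alpha\gamma$. Then
$e\phi=\lambda\hat e\gamma\cong\kappa\hat e\gamma=\ju\beta\gamma\cong\ju$.
\end{proof}

\tableofcontents

\end{document}
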